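\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Sym}{{\mathcal S}}
\newcommand{\Alt}{{\mathcal A}}

\title{A Direct Proof of Murray's Theorem on the Duals of the\\ 2-Modular Irreducible Modules of the Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in characteristic $2$, dualizing an irreducible module of an alternating group amounts to conjugating it by the permutation which reverses the rows of a tableau. This gives a short proof of Murray's self-duality criterion which needs no count of conjugacy classes, no partition identity and no splitting criterion.
\end{abstract}

\section{Introduction and statement of the theorem}

Throughout, $k$ is any field of characteristic $2$, and $\Sym_n$ and $\Alt_n$ are the symmetric and alternating groups on $n\geq1$ symbols. The irreducible $k\Sym_n$-modules are the modules $D^\lambda$ of G.~James \cite{James}, one for each strict partition $\lambda=(\lambda_1>\dots>\lambda_{2s}\geq0)$ of $n$. Each of them is self-dual.

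Every irreducible $k\Alt_n$-module occurs in some restriction $D^\lambda{\downarrow_{\Alt_n}}$. If this restriction is irreducible, it is self-dual. Otherwise it is the direct sum of two non-isomorphic irreducible modules. D.~Benson \cite{Benson} found the partitions for which this happens over a splitting field, and J.~Murray \cite[Theorem~1.2]{Murray} found the duals of the two summands:

\begin{Theorem}\label{T:main}
Suppose that $\lambda$ is a strict partition of $n$ and that $D^\lambda{\downarrow_{\Alt_n}}$ is reducible, with irreducible summands $S_1$ and $S_2$. If $\sum_{j=1}^s\lambda_{2j}$ is even, then $S_1^*\cong S_1$ and $S_2^*\cong S_2$. If it is odd, then $S_1^*\cong S_2$ and $S_2^*\cong S_1$.
\end{Theorem}

For instance, take $k={\mathbb F}_4$. The summands for $\lambda=(2,1)$ are the two non-trivial linear characters of $\Alt_3$, which are mutually dual. Those for $\lambda=(3,2)$ are the two $2$-dimensional irreducible modules of $\Alt_5\cong\operatorname{SL}_2(4)$, which are self-dual.

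The only earlier proof that we know is Murray's. It uses the permutation $\tau$ which reverses each row of a $\lambda$-tableau. Benson's criterion gives the sign of $\tau$, and when $\tau$ is even a calculation with a bilinear form shows that $S_1$ and $S_2$ are self-dual. The odd case is then obtained by showing that all self-dual irreducible modules are already accounted for. That count uses Brauer's theorem on the number of irreducible modules, Brauer's permutation lemma, the list of real $2$-regular classes of $\Alt_n$, and an analysis of D.~Bressoud's bijective proof \cite{Bressoud} of a partition identity of Schur.

We make two changes. First, we apply Murray's calculation in $\Sym_n$ and read it as a pairing between $\tau S_i$ and $S_i$. This gives $S_i^*\cong\tau S_i$ for either sign of $\tau$, so the count is unnecessary. Second, we obtain the sign of $\tau$ from the action of the sum of all transpositions, so Benson's criterion is unnecessary too. Beyond basic module theory, the only result we quote is the absolute irreducibility of $D^\lambda$.

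The first change is the following lemma. The cancellation of cross terms in its proof is taken from \cite[Lemma~1.3]{Murray}. The same cancellation is recorded for all involutions of $\Sym_n$ in \cite{MurrayQuad}, where it is used to study quadratic forms and Theorem~\ref{T:main} is quoted as known.

\begin{Lemma}\label{L:dual}
Let $H$ be a subgroup of index $2$ in a finite group $G$, and let $M$ be a $kG$-module with a $G$-invariant symmetric bilinear form $B$. Assume that $M=S_1\oplus S_2$, where $S_1$ and $S_2$ are irreducible $kH$-submodules which are interchanged by the elements of $G\setminus H$. If $t\in G$ and $m\in M$ satisfy $t^2=1$ and $B(tm,m)\ne0$, then $S_i^*\cong tS_i$ for $i=1,2$.
\end{Lemma}

\begin{proof}
Let $m=m_1+m_2$ with $m_i\in S_i$. Since $B(tm_1,m_2)=B(m_1,tm_2)=B(tm_2,m_1)$ and $2=0$ in $k$, we have
\[
0\ne B(tm,m)=B(tm_1,m_1)+B(tm_2,m_2).
\]
Hence $B(tS_i,S_i)\ne0$ for some $i$. An element of $G\setminus H$ preserves $B$ and interchanges the pairs $(tS_1,S_1)$ and $(tS_2,S_2)$, so this holds for both $i$. Thus $u\mapsto B(u,-)$ is a non-zero $kH$-homomorphism $tS_i\to S_i^*$. Both modules are irreducible, so it is an isomorphism.
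\end{proof}

\section{Standard facts on the symmetric and alternating groups}

The results of this section are all known. We include their proofs so that the whole argument can be checked here.

\subsection{The modules $D^\lambda$}\label{SS:D}

Let $\lambda$ be a strict partition of $n$, with Young diagram $[\lambda]$. The permutation module $M^\lambda$ has the $\lambda$-tabloids as a $k$-basis. Declaring this basis orthonormal gives an $\Sym_n$-invariant symmetric bilinear form $\langle\,,\,\rangle$. Choose a $\lambda$-tableau $x$, with tabloid $\{x\}$, row group $R_x$ and column group $C_x$. As signs can be ignored in $k$, the polytabloid of $x$ is
\[
e_x:=\kappa\{x\},\qquad\text{where}\quad\kappa:=\sum_{\sigma\in C_x}\sigma.
\]
It is a sum of distinct tabloids, and $ge_x=e_{gx}$ for all $g\in\Sym_n$. Put
\[
S^\lambda:=k\Sym_ne_x,\qquad D^\lambda:=S^\lambda/\big(S^\lambda\cap(S^\lambda)^\perp\big).
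\]
Then $D^\lambda$ inherits the form $\langle\,,\,\rangle$, and it is absolutely irreducible \cite[Theorems~4.9 and~11.5]{James}.

Let $\tau\in R_x$ reverse every row of $x$, and let $Z\in k\Sym_n$ be the sum of all transpositions. Part (i) below is due to James \cite[Lemma~10.4]{James}. Part (ii) is the classical formula for the action of $Z$ as a sum of contents (see for example \cite{Murphy}), read modulo $2$.

\begin{Lemma}\label{L:standard}
With this notation:
\begin{itemize}\itemsep=0pt
\item[(i)] $\langle\tau e_x,e_x\rangle=1$;
\item[(ii)] $Z$ acts on $D^\lambda$ as multiplication by the integer $z:=\sum_{(i,j)\in[\lambda]}(i+j)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The tabloid $\{x\}=\{\tau x\}$ occurs in both $e_x$ and $e_{\tau x}$. We show that no other tabloid does. Let $X$ occur in both, with rows $X_1,X_2,\dots$. Then $X_i$ consists of one symbol from each of the first $\lambda_i$ columns of $x$, and likewise for $\tau x$. If the symbol $a$ lies in row $r(a)$ of $x$, its column numbers in $x$ and $\tau x$ add up to $\lambda_{r(a)}+1$. Therefore
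\[
\sum_{a\in X_i}(\lambda_{r(a)}+1)=2(1+\dots+\lambda_i)=\lambda_i(\lambda_i+1).
\]
Assume inductively that $X_1,\dots,X_{i-1}$ are the first $i-1$ rows of $x$. Then each of the $\lambda_i$ terms on the left is at most $\lambda_i+1$, and so equals $\lambda_i+1$. As $\lambda$ is strict, $X_i$ is row $i$ of $x$. Hence $X=\{x\}$.

(ii) As $Z$ is central, it is enough to compute $Ze_x=\sum_t\kappa t\{x\}$, where $t$ runs over the transpositions. If $t\in R_x\cup C_x$, then $\kappa t\{x\}=e_x$. Pairing each box with the boxes above it and those to its left, we see that the number of such $t$ is $\sum_{(i,j)\in[\lambda]}\big((i-1)+(j-1)\big)\equiv z\pmod 2$.

Any other $t$ has the form $(a,b)$, where $b$ is in a lower row of $x$ than $a$ and in a different column. Let $c$ be the entry of $x$ in the row of $a$ and the column of $b$. Then $(b,c)\in C_x$ fixes $t\{x\}$. So the terms of $\kappa t\{x\}$ indexed by $\sigma$ and $\sigma\cdot(b,c)$ cancel, and $\kappa t\{x\}=0$.
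\end{proof}

\subsection{Restriction to the alternating group}\label{SS:Clifford}

We recall Clifford's argument. Suppose that $D^\lambda{\downarrow_{\Alt_n}}$ is reducible, so that $n\geq2$. Take an irreducible $k\Alt_n$-submodule $S_1$ and an odd permutation $g$, and set $S_2:=gS_1$. Then $S_2$ is an irreducible $k\Alt_n$-submodule, and every odd permutation interchanges $S_1$ and $S_2$. The sum $S_1+S_2$ is $\Sym_n$-invariant, so it equals $D^\lambda$. As $S_1\ne D^\lambda$, it follows that $D^\lambda=S_1\oplus S_2$.

In particular $D^\lambda$ is induced from $S_1$. Thus $\operatorname{Hom}_{k\Alt_n}(S_1,D^\lambda)\cong\operatorname{End}_{k\Sym_n}(D^\lambda)=k$, and $S_1\not\cong S_2$. So the two conclusions of Theorem~\ref{T:main} exclude each other.

\section{Proof of Theorem \ref{T:main}}

Write $D^\lambda=S_1\oplus S_2$ as in Section~\ref{SS:Clifford}. By Lemma~\ref{L:standard}(i), we may apply Lemma~\ref{L:dual} with $t=\tau$ and with $m$ the image of $e_x$ in $D^\lambda$. This gives
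\begin{equation}\label{E:dual}
S_i^*\cong\tau S_i,\qquad i=1,2.
\end{equation}
So the summands are self-dual if $\tau$ is even, and mutually dual if $\tau$ is odd.

It remains to find the sign of $\tau$. Transpositions are odd, so $ZS_1\subseteq S_2$. But $Z$ acts as the scalar $z$, by Lemma~\ref{L:standard}(ii), and $S_1\cap S_2=0$. Hence $z$ is even. Modulo $2$ we therefore have
\[
0\equiv\sum_{(i,j)\in[\lambda]}(i+j)\equiv
\#\{(i,j)\in[\lambda]\mid i\text{ is even}\}+\#\{(i,j)\in[\lambda]\mid j\text{ is even}\}.
\]
The first term on the right is $\sum_j\lambda_{2j}$. The second is $\sum_i\lfloor\lambda_i/2\rfloor$, which is the number of $2$-cycles of $\tau$. So $\tau$ is even if and only if $\sum_j\lambda_{2j}$ is even. \qed

\section{A remark on fields of odd characteristic}

The cancellation in Lemma~\ref{L:dual} depends on characteristic $2$, and \eqref{E:dual} can fail in odd characteristic. Over an algebraically closed field of characteristic $p>5$, the module $D^{(3,1,1)}{\downarrow_{\Alt_5}}$ is the sum of two non-isomorphic irreducible modules of dimension $3$. Both are self-dual, although $\tau$ is a transposition. So the method does not answer the corresponding question for odd $p$, raised in \cite[Section~5]{Murray}.

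\end{document}
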